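\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\h}{\widetilde{h}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Exact deviation bounds for the information content of convex measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the information content of an $s$-concave density on $\R^n$, $s>-1/n$, is distributed as a non-decreasing $1$-Lipschitz function of an explicit sum of $n$ independent exponential variables. This turns the Laplace transform bound of Fradelizi, Li and Madiman (2020) into a sharp bound for every convex functional. We also identify the largest possible probability of an upper or a lower deviation from the entropy, for every size of deviation and all $n$ and $s$. These probabilities exceed the corresponding tails of the sum by factors of at most $e-1$ and $2$, and both constants are optimal. Finally, we settle a conjecture of the same authors on the log-concavity of negative moments of $\kappa$-concave functions: it holds if and only if $\kappa\ge1/2$. This yields the exact range of exponents in Borell's complement of Lyapunov's inequality.
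\end{abstract}

\section{Introduction}

The {\it information content} of a random vector $X$ with Lebesgue density $f$ on $\R^n$ is the random variable
$$
\h(X)=-\log f(X),
$$
and its expectation $h(X)$ is the {\it entropy} of $X$. All logarithms are natural.

When $\h(X)$ stays close to $h(X)$, most of the mass of $f$ lies between two nearby level sets. For Gaussian vectors this was exploited by Cover and Pombra \cite{CP89}. Bobkov and Madiman \cite{BM11a} proved that the fluctuations are at most of order $\sqrt n$ for every log-concave density. The sharp variance bound in that class is due to Nguyen \cite{Ngu13} and Wang \cite{Wan14}, and the sharp bound on the Laplace transform to Fradelizi, Madiman and Wang \cite{FMW16}. Fradelizi, Li and Madiman \cite{FLM20} then treated $s$-concave densities with $s>-1/n$, which are densities of convex measures in the sense of Borell \cite{Bor75}. To state their main theorem, let $E_1,\dots,E_n$ be independent standard exponential variables, and put
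\begin{equation}\label{eq:S}
S=\sum_{i=1}^n\frac{E_i}{1+is}.
\end{equation}
Then \cite[Theorem 4.1]{FLM20} says that
\begin{equation}\label{eq:FLM}
\mE e^{\alpha(\h(X)-h(X))}\le\mE e^{\alpha(S-\mE S)},\qquad\alpha<1+\min\{0,ns\}.
\end{equation}
As far as we know, the Chernoff estimates derived from \eqref{eq:FLM} have remained the best tail bounds available. For $s>0$ the right side of \eqref{eq:FLM} is finite for all $\alpha<1+s$, and the inequality was expected to persist there. A stronger statement, about the log-concavity of negative moments, was posed as \cite[Conjecture 6.2]{FLM20}.

In this note we compare the distributions themselves. We prove (Theorem \ref{thm:main}) that for every $s$-concave density there is a non-decreasing $1$-Lipschitz function $T$ such that
\begin{equation}\label{eq:intro-T}
\h(X)+\log\|f\|_\infty\ \text{ has the law of }\ T(S).
\end{equation}
It follows that the exponential in \eqref{eq:FLM} may be replaced by any convex function. In particular, \eqref{eq:FLM} holds on the whole expected range.

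We then solve the extremal problem for each tail (Theorem \ref{thm:exact}). The supremum of $\mP(\h(X)-h(X)\ge t)$ over all $s$-concave densities equals its supremum over an explicit one-parameter family, and a second such family does the same for the lower tail. From this and \eqref{eq:intro-T} we deduce (Theorem \ref{thm:const}) that for all $t>0$,
\begin{align}
\mP\big(\h(X)-h(X)\ge t\big)&\le(e-1)\,\mP(S-\mE S\ge t),\label{eq:intro+}\\
\mP\big(\h(X)-h(X)\le-t\big)&\le2\,\mP(S-\mE S\le-t).\label{eq:intro-}
\end{align}
Neither constant can be lowered, and both may be replaced by $1+o(1)$ when the probabilities on the right tend to zero. This is new also for log-concave densities. There it improves the bounds of \cite{FMW16} by a factor of order $\sqrt n$ for deviations proportional to $n$.

The conjecture of \cite{FLM20} turns out to be true exactly when the concavity parameter is at least $1/2$ (Theorem \ref{thm:conj}). One consequence concerns a positive concave function $u$ on a bounded open convex set $K\subset\R^n$. Borell \cite{Bor73a} showed that
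$$
q\mapsto(q+1)\cdots(q+n)\int_Ku(x)^q\,dx
$$
is log-concave for $q>0$. We prove that this extends to all $q>-1$ if $n\le2$. If $n\ge3$, it extends down to the largest inflection point of the polynomial $q(q+1)\cdots(q+n)$, and no further.

The dispersive order, of which \eqref{eq:intro-T} is an instance, was applied to the information content on the real line by Di Crescenzo, Paolillo and Su\'arez-Llorens \cite{DPS}. Their criterion in terms of decreasing rearrangements essentially contains the case $n=1$ of \eqref{eq:intro-T}. Our reduction to one variable, through the Brunn--Minkowski inequality for level sets, is the one used in \cite{BM11b,FLM20}. Counting sign changes against affine functions is a classical method \cite{KN63,KPY08}, and piecewise affine extremizers are familiar from localization \cite{FG04}.

Section \ref{sec:gen} collects deviation bounds for Lipschitz images of a real random variable, and Section \ref{sec:level} proves \eqref{eq:intro-T}. The optimal bounds are obtained in Section \ref{sec:opt} and made explicit in Section \ref{sec:usable}. Section \ref{sec:moments} deals with negative moments, and Section \ref{sec:conseq} gives two consequences. Numbered statements of \cite{FLM20} refer to its arXiv version.

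\section{A general principle for deviation bounds}\label{sec:gen}

We call $T:\R\to\R$ a {\it monotone contraction} if it is non-decreasing and $1$-Lipschitz. The first lemma is a standard property of the dispersive order \cite[Section 3.B]{SS07}. We include the proof for its equality case.

\begin{lem}\label{lem:cx}
Let $Z$ be an integrable random variable, let $T$ be a monotone contraction, and let $Y=T(Z)$. For every convex $\phi:\R\to\R$,
$$
\mE\phi(Y-\mE Y)\le\mE\phi(Z-\mE Z).
$$
If $\phi$ is strictly convex and both sides are finite and equal, then $Z-Y$ is almost surely constant.
\end{lem}

\begin{proof}
The function $D(z)=z-T(z)-\mE(Z-Y)$ is continuous and non-decreasing, and $\mE D(Z)=0$. So it vanishes at some $z_0$. Writing $\phi'$ for the right derivative, we have
$$
\phi(Z-\mE Z)-\phi(Y-\mE Y)\ge\phi'(Y-\mE Y)D(Z)\ge\phi'(T(z_0)-\mE Y)D(Z).
$$
The last term has mean zero. If $\phi$ is strictly convex, the first inequality is strict wherever $D(Z)\ne0$.
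\end{proof}

When $Z$ has log-concave tails, a comparison of convex functionals is known to give a comparison of tails with the factor $e$; see Pinelis \cite{Pin98}. A contraction allows better constants. Recall that the distribution function and the survival function of a log-concave density are log-concave.

\begin{lem}\label{lem:tails}
Let $Z$ have a log-concave density $g$ and distribution function $G$, and let $Y=T(Z)$ for a monotone contraction $T$. For $t>0$, put $p=\mP(Y-\mE Y\ge t)$ and $\pi=\mP(Z-\mE Z\ge t)$.
\begin{enumerate}
\item We have $p\le e^p\pi$. The same inequality holds for the lower tails.
\item If $Y$ also has a log-concave density, then $p\le(e-1)\pi$.
\item Suppose that $I=g\circ G^{-1}$ satisfies $I(v)\ge I(1-v)$ for $0<v\le1/2$. Then $\mP(Y-\mE Y\le-t)\le2\,\mP(Z-\mE Z\le-t)$.
\end{enumerate}
\end{lem}

The hypothesis in the third statement is the skewness condition of van Zwet \cite{vZ79}.

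\begin{proof}
For the first two statements we may assume that $p>0$. Put $y=\mE Y+t$. Then $\{T\ge y\}=[a,\infty)$ for some $a$ with $T(a)=y$, and $(y-Y)_+\le(a-Z)_+$. Since $t=\mE(y-Y)$, the number $\theta=t/\mE(y-Y)_+$ lies in $(0,1]$, and $t\le\theta\,\mE(a-Z)_+$.

The function $\Lambda=-\log(1-G)$ is convex and non-decreasing, $\Lambda(a)=-\log p$, and $\Lambda(Z)$ is standard exponential. Jensen's inequality and convexity give
\begin{align}
-\log\pi&\le\mE\Lambda\big(Z+\theta(a-Z)_+\big)\notag\\
&\le\mE\big[\Lambda(Z)+\theta(\Lambda(a)-\Lambda(Z))_+\big]=1+\theta(p-1-\log p).\label{eq:jensen}
\end{align}
As $\theta\le1$, this proves $p\le e^p\pi$. For the lower tails, replace $Z$ by $-Z$ and $T(z)$ by $-T(-z)$.

For the second statement we may assume that $p\ge1/2$, because $e^{1/2}<e-1$. The function $L(x)=-\log\mP(Y\le x)$ is convex and non-increasing, and $L(Y)$ is standard exponential. The variable $Y+\theta(y-Y)_+$ has mean $y$, so the same argument gives
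$$
-\log(1-p)=L(y)\le\mE\big[L(Y)-\theta(L(Y)-L(y))_+\big]=1-\theta(1-p).
$$
With $p_*=1-1/e$, this implies
$$
0<\theta(1-p)\le\log\big(1+e(p_*-p)\big)\le e(p_*-p).
$$
For $p\ge1/2$ we have
$$
\frac{p-1-\log p}{1-p}=\sum_{k\ge1}\frac{(1-p)^k}{k+1}\le2\log2-1<\frac12.
$$
Now \eqref{eq:jensen}, the concavity of the logarithm and the inequality $e/2<1/p_*$ yield
$$
\log\frac p\pi\le1+\log p_*-\frac{p_*-p}{p_*}+\frac e2(p_*-p)\le\log(e-1).
$$

For the third statement, assume that $q=\mP(Y-\mE Y\le-t)>0$. Then $\{T\le\mE Y-t\}=(-\infty,b]$ with $G(b)=q<1$, and $t=\mE(T(Z)-T(b))\le\mE(Z-b)_+$. Hence $\mE Z-t\ge\mE\min\{Z,b\}$. Since $(G^{-1})'=1/I$,
\begin{align*}
\mE\min\{Z,b\}-G^{-1}(q/2)&=\int_{q/2}^q\frac{1-v}{I(v)}\,dv-\int_0^{q/2}\frac v{I(v)}\,dv\\
&=\int_0^{q/2}\Big(\frac{1-q+v}{I(q-v)}-\frac v{I(v)}\Big)dv.
\end{align*}
The hazard rate $I(v)/(1-v)$ is non-decreasing. Therefore
$$
\frac{I(q-v)}{1-q+v}\le\frac{I(1-v)}v\le\frac{I(v)}v,
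$$
and the last integral is non-negative. Thus $G(\mE Z-t)\ge q/2$.
\end{proof}

\section{Level sets of $s$-concave densities}\label{sec:level}

\begin{defn}
A function $f:\R^n\to[0,\infty)$ is $s$-concave if the set $\{f>0\}$ is convex and $(f^s-1)/s$ is concave on it. For $s=0$ this expression means $\log f$.
\end{defn}

Except in Section \ref{sec:moments}, we assume that $s\in(-1/n,\infty)$ and that $X$ has an $s$-concave density $f$ on $\R^n$. We write
$$
\gamma=1+\min\{s,ns\},\qquad\sigma^2=\Var(S)=\sum_{i=1}^n(1+is)^{-2}.
$$

Such a density is bounded. To see this we may assume that $s<0$, since the class grows as $s$ decreases. Fix $\varepsilon>0$ such that $A=\{f\ge\varepsilon\}$ has positive volume. If $f(x_0)=M>\varepsilon$ and $\lambda=(M/\varepsilon)^s$, then $f\ge2^{1/s}M$ on $(1-\lambda)x_0+\lambda A$. Hence $2^{1/s}M^{1+ns}\varepsilon^{-ns}\vol(A)\le1$, which bounds $M$.

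We can therefore work with the non-negative variable
$$
W=\h(X)+\log\|f\|_\infty,
$$
which satisfies $W-\mE W=\h(X)-h(X)$. Put
$$
\rho(w)=\frac{1-e^{-sw}}s,\qquad\omega(u)=(1-su)_+^{1/s},
$$
with $\rho(w)=w$ and $\omega(u)=e^{-u}$ if $s=0$. Then $\omega(\rho(w))=e^{-w}$ and
\begin{equation}\label{eq:add}
\rho(w+x)=\rho(w)+e^{-sw}\rho(x).
\end{equation}
Define the {\it profile} of $f$ by
$$
r(w)=\big(\|f\|_\infty\vol\{f\ge e^{-w}\|f\|_\infty\}\big)^{1/n}.
$$
It is non-decreasing and right-continuous, zero for $w<0$, and positive for $w>0$. The function $\rho(\log(\|f\|_\infty/f))$ is convex on $\{f>0\}$. So, by the Brunn--Minkowski inequality, $r(w)$ is a concave function of $\rho(w)$ for $w\ge0$. In view of \eqref{eq:add}, for each $w\ge0$,
\begin{equation}\label{eq:concave}
r(w+x)\ \text{ is a concave function of }\rho(x)\text{ for }x\ge-w.
\end{equation}
In particular $r\le C(1+\rho_+)$ for some $C$, so $e^{-w}r(w)^n$ decays exponentially.

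The law of $W$ is the Stieltjes measure $\nu=e^{-w}d(r^n)$. Its only possible atom is at $0$. Fubini's theorem gives
\begin{gather}
\nu((-\infty,w])=e^{-w}r(w)^n+\int_{-\infty}^we^{-y}r(y)^n\,dy,\label{eq:cdf}\\
\nu(\R)=\int_\R e^{-y}r(y)^n\,dy,\qquad\int_\R(w+1)\,d\nu(w)=\int_\R ye^{-y}r(y)^n\,dy.\label{eq:mean}
\end{gather}
These identities hold for any non-decreasing right-continuous $r\ge0$ that vanishes near $-\infty$ and has the above growth.

The extremal densities are the following. For $0\le a<\infty$ and $0<b\le\infty$, let $f_{a,b}$ be the $s$-concave density proportional to
$$
\omega\big((|x|-a)_+\big)\,\one_{\{|x|\le a+\rho(b)\}},
$$
and let $W_{a,b}$ be the corresponding variable $W$. The profile of $f_{a,b}$ is proportional to $a+\rho(\min\{w,b\})$ for $w\ge0$. In particular, $W_{0,\infty}$ has density
$$
g(w)=c\,\rho(w)^{n-1}e^{-(1+s)w},\qquad w>0.
$$
A beta integral (a gamma integral if $s=0$) gives
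$$
\int_0^\infty e^{\alpha w}g(w)\,dw=\prod_{i=1}^n\frac{1+is}{1+is-\alpha},\qquad\alpha<\gamma.
$$
So $g$ is the density of the variable $S$ in \eqref{eq:S}, and $W_{0,b}$ has the law of $S$ conditioned on $S\le b$. We denote the distribution function of $S$ by $G$. The function $(\log\rho)'(w)=s/(e^{sw}-1)$, read as $1/w$ if $s=0$, is decreasing and convex on $(0,\infty)$. Thus $g$ is log-concave and $(\log g)'$ is convex.

\begin{thm}\label{thm:main}
Let $s\in(-1/n,\infty)$, and let $X$ have an $s$-concave density $f$ on $\R^n$. There is a monotone contraction $T$ with $T(0)=0$ such that $\h(X)+\log\|f\|_\infty$ has the law of $T(S)$.
\end{thm}

\begin{proof}
Let $F$ be the distribution function of $W$, and let $J=\{w>0:F(w)<1\}$. If $J$ is empty, take $T=0$. Otherwise $F$ is positive and locally Lipschitz on the interval $J$, and
$$
F'(w)=ne^{-w}r(w)^{n-1}r'(w),
$$
where primes denote right derivatives. Moreover $r'>0$ on $J$: if $r'(w)=0$, then $r$ is constant on $[w,\infty)$ by \eqref{eq:concave}, and $F(w)=1$.

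Fix $w\in J$ and put $\tau=G^{-1}(F(w))$. We claim that
\begin{equation}\label{eq:disp}
F'(w)\ge g(\tau).
\end{equation}
Let $\lambda=r'(w)/r(w)$ and $\lambda_0=\rho'(\tau)/\rho(\tau)$. By \eqref{eq:concave} and \eqref{eq:add},
\begin{equation}\label{eq:tangent}
\frac{r(w+x)}{r(w)}\le1+\lambda\rho(x)\quad(x\ge-w),\qquad\frac{\rho(\tau+x)}{\rho(\tau)}=1+\lambda_0\rho(x).
\end{equation}
We use the mass to the right of $w$ when $\lambda$ is small, and the mass to the left when $\lambda$ is large.

\textbf{The case $\lambda\le\lambda_0$}. For $x\ge0$, concavity also gives $r'(w+x)\le e^{-sx}r'(w)$. Hence
$$
\frac{F'(w+x)}{F'(w)}\le e^{-(1+s)x}(1+\lambda_0\rho(x))^{n-1}=\frac{g(\tau+x)}{g(\tau)}.
$$
Integrating over $x>0$, we get $(1-F(w))/F'(w)\le(1-G(\tau))/g(\tau)$. This is \eqref{eq:disp}, because $F(w)=G(\tau)$.

\textbf{The case $\lambda\ge\lambda_0$}. For $x\le0$ we have $\rho(x)\le0$, so \eqref{eq:tangent} implies $r(w+x)/r(w)\le\rho(\tau+x)_+/\rho(\tau)$. Applying \eqref{eq:cdf} to both profiles,
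\begin{align*}
\frac{F(w)}{F'(w)}&=\frac1{n\lambda}\Big(1+\int_{-\infty}^0e^{-x}\frac{r(w+x)^n}{r(w)^n}\,dx\Big)\\
&\le\frac1{n\lambda_0}\Big(1+\int_{-\infty}^0e^{-x}\frac{\rho(\tau+x)_+^n}{\rho(\tau)^n}\,dx\Big)=\frac{G(\tau)}{g(\tau)}.
\end{align*}
Again \eqref{eq:disp} follows.

By \eqref{eq:disp}, the locally Lipschitz map $G^{-1}\circ F$ has derivative at least $1$ on $J$. It maps $J$ onto $(z_0,\infty)$, where $z_0\ge0$ satisfies $G(z_0)=F(0)$. Let $T$ be its inverse on $(z_0,\infty)$, and let $T=0$ on $(-\infty,z_0]$. Then $T$ is a monotone contraction, and $T(S)$ has distribution function $F$.
\end{proof}

\section{Optimal concentration bounds}\label{sec:opt}

We begin with convex functionals.

\begin{cor}\label{cor:cx}
For every convex $\phi:\R\to\R$,
\begin{equation}\label{eq:cx}
\mE\phi\big(\h(X)-h(X)\big)\le\mE\phi(S-\mE S).
\end{equation}
In particular, $\Var(\h(X))\le\sigma^2$, and for all $\alpha<1+\min\{s,ns\}$,
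\begin{equation}\label{eq:laplace}
\log\mE e^{\alpha(\h(X)-h(X))}\le-\sum_{i=1}^n\Big(\frac\alpha{1+is}+\log\Big(1-\frac\alpha{1+is}\Big)\Big).
\end{equation}
Suppose that $\phi$ is strictly convex and the right side of \eqref{eq:cx} is finite. Then equality holds if and only if $f(x)=c\,\omega(U(x-x_0))$ almost everywhere, for some $c>0$, $x_0\in\R^n$ and convex $U:\R^n\to[0,\infty]$ that is positively homogeneous of degree one.
\end{cor}

\begin{proof}
The inequalities follow from Theorem \ref{thm:main} and Lemma \ref{lem:cx}. Densities of the stated form have profile proportional to $\rho_+$, so they give equality.

Conversely, equality forces $T(z)=z$ for $z\ge0$. Then $W$ has the law of $S$, and $r$ is proportional to $\rho_+$. After a change on a null set, $f$ is upper semicontinuous and attains its maximum at some $x_0$. For $0<u<\rho(\infty)$, the convex body $K_u=\{f\ge\omega(u)\|f\|_\infty\}-x_0$ has volume proportional to $u^n$. By $s$-concavity, $\lambda K_u\subset K_{\lambda u}$ for $0<\lambda<1$. The two bodies have the same volume, so they coincide. Thus $K_u=uK$ for a convex body $K\ni0$, and we take $U$ to be the gauge of $K$.
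\end{proof}

\begin{remark}
Inequality \eqref{eq:laplace} confirms the expectation in \cite[Remark 4.7]{FLM20}. This special case can also be reached by combining Borell's log-concavity theorem \cite{Bor73a} with his extension of Berwald's inequality to negative exponents \cite{Bor73b}. That route does not give \eqref{eq:cx}.
\end{remark}

For tail probabilities, the density $f_{0,\infty}$ is no longer the worst one. The upper tail calls for cutting off its support, and the lower tail for giving it a flat top.

\begin{thm}\label{thm:exact}
Let $s\in(-1/n,\infty)$ and $t>0$. With suprema on the left over all random vectors $X$ in $\R^n$ with an $s$-concave density,
\begin{align}
\sup_X\mP\big(\h(X)-h(X)\ge t\big)&=\sup_{0<b\le\infty}\mP\big(W_{0,b}-\mE W_{0,b}\ge t\big),\label{eq:exact+}\\
\sup_X\mP\big(\h(X)-h(X)\le-t\big)&=\sup_{0\le a<\infty}\mP\big(W_{a,\infty}-\mE W_{a,\infty}\le-t\big).\label{eq:exact-}
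\end{align}
\end{thm}

The proof replaces the profile by an extremal one. The following lemma shows that this can be done while preserving the mass on each side of the threshold.

\begin{lem}\label{lem:cross}
Let $R_1,R_2$ be non-negative, non-decreasing and right-continuous functions on $\R$ that vanish near $-\infty$ and are bounded by $C(1+\rho_+)$. Assume that $R_1(0)=R_2(0)$. Assume also that, on each of $(-\infty,0)$ and $(0,\infty)$, the function $e^{-x}(R_1^n-R_2^n)$ has integral zero and changes sign at most once, from positive to negative. If one of the measures $e^{-x}d(R_j^n)$ is a probability measure, then both are, and variables $V_1,V_2$ with these laws satisfy
$$
\mP(V_1\le0)=\mP(V_2\le0),\qquad\mE V_1\le\mE V_2.
$$
\end{lem}

\begin{proof}
The assertions about masses follow from \eqref{eq:cdf} and \eqref{eq:mean}. On each half-line there is a point $x_*$ such that $(x-x_*)e^{-x}(R_1^n-R_2^n)\le0$ almost everywhere. Hence $\int_\R xe^{-x}(R_1^n-R_2^n)\,dx\le0$, and \eqref{eq:mean} applies again.
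\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
The densities $f_{a,b}$ are $s$-concave, so only the inequalities ``$\le$'' need proof. Given $w_0\ge0$, the variable $V=W-w_0$ has law $e^{-x}d(R^n)$, where $R(x)=e^{-w_0/n}r(w_0+x)$. By \eqref{eq:concave}, the slope
$$
k(x)=\frac{R(x)-R(0)}{\rho(x)}
$$
is non-increasing on $[-w_0,\infty)\setminus\{0\}$.

\textbf{Upper tail}. Take $w_0=\mE W+t>0$. Then $\mE V=-t$, $R(0)>0$ and $\mP(V=0)=0$. For $\tau>0$ let
$$
\ell(x)=R(0)\frac{\rho(\tau+x)_+}{\rho(\tau)}=\big(R(0)+\beta\rho(x)\big)_+,\qquad\beta=R(0)\frac{\rho'(\tau)}{\rho(\tau)}.
$$
The integral
$$
\int_{-\infty}^0e^{-x}\ell(x)^n\,dx=R(0)^n\frac{e^\tau}{\rho(\tau)^n}\int_0^\tau e^{-y}\rho(y)^n\,dy
$$
is continuous in $\tau$. It tends to $0$ as $\tau\to0$, and it tends to $\infty$ as $\tau\to\infty$ because $1+ns>0$. Choose $\tau$ so that it equals $\int_{-\infty}^0e^{-x}R^n\,dx$.

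There is then a point $x_1\in(-w_0,0)$ with $R(x_1)\ge\ell(x_1)$, since otherwise the two integrals would differ. At any such point $k(x_1)\le\beta$, so $k\le\beta$ to the right of $x_1$. Consequently $R\ge\ell$ on $[x_1,0]$ and $R\le\ell$ on $[0,\infty)$. Since $R=0$ on $(-\infty,-w_0)$, it follows that $\ell-R$ changes sign at most once on $(-\infty,0)$, from positive to negative.

For $b\in[0,\infty]$ put $\widetilde R(x)=\ell(\min\{x,b\})$. The integral $\int_0^\infty e^{-x}\widetilde R^n\,dx$ is continuous in $b$. It is at most $\int_0^\infty e^{-x}R^n\,dx$ for $b=0$, and at least that for $b=\infty$. Choose $b$ giving equality. The difference $\widetilde R-R$ is non-negative on $[0,b]$ and non-increasing afterwards.

So Lemma \ref{lem:cross} applies with $R_1=\widetilde R$ and $R_2=R$. The variable $\widetilde V$ with law $e^{-x}d(\widetilde R^n)$ satisfies $\mE\widetilde V\le-t$, and
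$$
\mP(W-\mE W\ge t)=\mP(V>0)=\mP(\widetilde V>0)\le\mP(\widetilde V-\mE\widetilde V\ge t).
$$
Since $\widetilde V+\tau$ has the law of $W_{0,\tau+b}$, this proves \eqref{eq:exact+}.

\textbf{Lower tail}. Take $w_0=\mE W-t$. We may assume that $\mP(W\le w_0)>0$, so that $w_0\ge0$ and $R(0)>0$. As $\mE V=t>0$, the function $R$ is not constant on $[0,\infty)$. Hence there is $\beta>0$ such that $\ell=R(0)+\beta\rho$ satisfies
$$
\int_0^\infty e^{-x}\ell^n\,dx=\int_0^\infty e^{-x}R^n\,dx.
$$
The difference $R-\ell=(k-\beta)\rho$ changes sign at most once on $(0,\infty)$, from positive to negative. Equality of the integrals forces $k(x_1)\ge\beta$ for some $x_1>0$. Therefore $k\ge\beta$ on $[-w_0,0)$, and so $0\le R\le\ell$ on $[-w_0,0]$.

We can thus choose $c\in[0,w_0]$ such that
$$
\int_{-c}^0e^{-x}\ell^n\,dx=\int_{-\infty}^0e^{-x}R^n\,dx.
$$
Put $\widetilde R=\ell\,\one_{[-c,\infty)}$. Then $R-\widetilde R$ is non-negative on $(-\infty,-c)$ and non-positive on $[-c,0]$. Lemma \ref{lem:cross}, now with $R_1=R$ and $R_2=\widetilde R$, gives $\mE\widetilde V\ge t$ and
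$$
\mP(W-\mE W\le-t)=\mP(\widetilde V\le0)\le\mP(\widetilde V-\mE\widetilde V\le-t).
$$
Finally, $\ell(w-c)=\ell(-c)+\beta e^{sc}\rho(w)$ by \eqref{eq:add}. So $\widetilde V+c$ has the law of $W_{a,\infty}$ with $a=e^{-sc}\ell(-c)/\beta\ge0$. This proves \eqref{eq:exact-}.
\end{proof}

\begin{remark}
The choice $b=\infty$ is never optimal in \eqref{eq:exact+}. Indeed, let $\varepsilon=\mP(S>b)$ and $\delta=\mE S-\mE W_{0,b}$. Then $\delta\ge(b-\mE S)\varepsilon$, and $\delta\to0$ as $b\to\infty$. For large $b$,
\begin{align*}
\mP(W_{0,b}-\mE W_{0,b}\ge t)&\ge\mP(S-\mE S\ge t)+\big(g(\mE S+t)+o(1)\big)\delta-\varepsilon\\
&>\mP(S-\mE S\ge t).
\end{align*}
\end{remark}

\section{Usable forms of the bounds}\label{sec:usable}

We do not have a closed form for the one-variable maximizations in Theorem \ref{thm:exact} in general. They are, however, very close to the tails
$$
\pi_+(t)=\mP(S-\mE S\ge t),\qquad\pi_-(t)=\mP(S-\mE S\le-t).
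$$
These are classical functions. For $s=0$ the variable $S$ has the gamma law of shape $n$, and for $s\ne0$ the variable $e^{-|s|S}$ has the beta law with parameters $\gamma/|s|$ and $n$.

\begin{thm}\label{thm:const}
Let $s\in(-1/n,\infty)$, and let $X$ have an $s$-concave density on $\R^n$. For all $t>0$,
\begin{align*}
\mP\big(\h(X)-h(X)\ge t\big)&\le\min\{e-1,\ 1+4\pi_+(t)\}\,\pi_+(t),\\
\mP\big(\h(X)-h(X)\le-t\big)&\le\min\{2,\ 1+4\pi_-(t)\}\,\pi_-(t).
\end{align*}
The constants $e-1$ and $2$ are the smallest ones for which \eqref{eq:intro+} and \eqref{eq:intro-} hold for all $n$, $s$, $X$ and $t$.
\end{thm}

\begin{proof}
\textbf{Upper tail}. By Theorem \ref{thm:exact}, it suffices to prove \eqref{eq:intro+} for $W_{0,b}$. This variable has a log-concave density, and by Theorem \ref{thm:main} it has the law of $T(S)$ for a monotone contraction $T$. The second statement of Lemma \ref{lem:tails} applies.

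\textbf{Lower tail}. We check the hypothesis of the third statement of Lemma \ref{lem:tails} for $Z=S$. If $n=1$, then $I(v)=(1+s)(1-v)$ and it is clear. If $n\ge2$, then $g$ is strictly log-concave and tends to zero at $0$ and at $\infty$. For $0<y<\max g$, let $x_1(y)<x_2(y)$ be the solutions of $g(x)=y$. The convex function $k=(\log g)'$ has integral zero over $[x_1(y),x_2(y)]$. Hence $k(x_1(y))\ge-k(x_2(y))>0$, and
$$
G(x_1(y))=\int_0^y\frac{dz}{k(x_1(z))}\le\int_0^y\frac{dz}{-k(x_2(z))}=1-G(x_2(y)).
$$
Thus $\{I>y\}$ is an interval $(v_1,v_2)$ with $v_1\le1-v_2$. If such an interval contains $1-v$ for some $v\le1/2$, then it contains $v$. So $I(v)\ge I(1-v)$, and \eqref{eq:intro-} follows.

For either tail probability $p$ we now know that $p\le2\pi_\pm$. The first statement of Lemma \ref{lem:tails} then gives
$$
p\le e^p\pi_\pm\le(1+(e-1)p)\pi_\pm\le(1+4\pi_\pm)\pi_\pm.
$$

\textbf{Sharpness}. As $b\to0$, the density of $W_{0,b}/b$ converges uniformly to $nx^{n-1}$ on $[0,1]$. With $t=b^2$, the ratio $\mP(W_{0,b}-\mE W_{0,b}\ge t)/\pi_+(t)$ therefore tends to
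$$
\frac{1-(n/(n+1))^n}{\mP(S\ge\mE S)}.
$$
As $s\downarrow-1/n$, the variable $(1+ns)S$ tends to $E_n$ in $L^1$, so the denominator tends to $1/e$. Letting $n\to\infty$ gives $e-1$.

For the lower tail, take $s=0$ and $t=\mE W_{a,\infty}$. As $a\to\infty$ we have $t\to0$ and $\mP(W_{a,\infty}=0)\to1$. The ratio of the two tails tends to $1/\mP(S\le n)$, which tends to $2$ as $n\to\infty$ by the central limit theorem.
\end{proof}

Elementary bounds follow from \eqref{eq:laplace}. They involve only the extremal variance $\sigma^2$ and the extremal decay rate $\gamma$.

\begin{cor}\label{cor:bernstein}
For all $t>0$,
\begin{align*}
\mP\big(\h(X)-h(X)\ge t\big)&\le e^{-\gamma t}\Big(1+\frac t{\gamma\sigma^2}\Big)^{\gamma^2\sigma^2}\le\exp\Big(-\frac{t^2}{2(\sigma^2+t/\gamma)}\Big),\\
\mP\big(\h(X)-h(X)\le-t\big)&\le\exp\Big(-\frac{t^2}{2\sigma^2}\Big).
\end{align*}
\end{cor}

\begin{proof}
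Let $j(x)=-x-\log(1-x)$. The ratio $j(x)/x^2$ increases on $(0,1)$ and is at most $1/2$ for $x<0$. So the right side of \eqref{eq:laplace} is at most $\gamma^2\sigma^2j(\alpha/\gamma)$ for $0<\alpha<\gamma$, and at most $\alpha^2\sigma^2/2$ for $\alpha<0$. Apply Markov's inequality with $\alpha=\gamma t/(t+\gamma\sigma^2)$ and with $\alpha=-t/\sigma^2$. For the second upper bound, use $u-\log(1+u)\ge u^2/(2+2u)$ for $u\ge0$.
\end{proof}

\begin{remark}
Since $\sigma^2\le n/\gamma^2$, upper and lower deviations of size $nt$ have probabilities at most $\exp(-\frac n4\min\{\gamma t,\gamma^2t^2\})$ and $\exp(-\frac n2\gamma^2t^2)$. Apart from numerical constants, the exponents in \cite[Corollary 5.1]{FLM20} carry one more factor $\gamma$, which is a loss when $s<0$. The same factor appears for $s>0$ in the lower tail bound of \cite[Corollary 5.2]{FLM20} and in \cite[Remark 5.3]{FLM20}. There it cannot be kept for all $s$ and $t$: when $n=1$, the law of $\gamma(S-\mE S)$ does not depend on $s$.
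\end{remark}

\section{Log-concavity of negative moments}\label{sec:moments}

For $\kappa\in\R$, let $\mathcal F_\kappa$ be the class of integrable $\kappa$-concave functions $\varphi:[0,\infty)\to[0,\infty)$ that have $\varphi(0)>0$ and a finite right derivative at $0$. Let $\varphi_\kappa(t)$ be $(1-t)_+^{1/\kappa}$, $e^{-t}$ or $(1+t)^{1/\kappa}$ according as $\kappa>0$, $\kappa=0$ or $\kappa<0$. For $-1<p<0$, put
$$
N_\varphi(p)=p\int_0^\infty t^{p-1}(\varphi(t)-\varphi(0))\,dt,
$$
and define
$$
N=N_{\varphi_\kappa},\qquad\Psi_\varphi(p)=\frac{N_\varphi(p)}{N(p)},\qquad C_\kappa(p)=\frac p{N(p)}.
$$
Thus $N(p)=\mE Y^p$, where $\mP(Y>t)=\varphi_\kappa(t)$. For $\kappa>0$ we have $C_\kappa(p)=1/B(p,1+1/\kappa)$, where $B$ is the analytically continued beta function.

The set where $\Psi_\varphi>0$ is an interval $(p_0,0)$, on which $(\Psi_\varphi(p)/\varphi(0))^{1/p}$ is non-increasing \cite[Theorem 6.1]{FLM20}; see \cite{KPY08} for an earlier case and \cite{LP} for extensions. Conjecture 6.2 of \cite{FLM20} asserts that $\Psi_\varphi$ is log-concave on this interval, for every $\kappa$ and every $\varphi\in\mathcal F_\kappa$. We decide the question at each point $p$.

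\begin{thm}\label{thm:conj}
Let $\kappa\in\R$ and $-1<p<0$.
\begin{enumerate}
\item If $\kappa>0$ and $C_\kappa''(p)\ge0$, then $(\log\Psi_\varphi)''(p)\le0$ for every $\varphi\in\mathcal F_\kappa$ with $\Psi_\varphi(p)>0$.
\item In all other cases there is $a>0$ such that $\varphi=\varphi_\kappa\one_{[0,a]}$ satisfies $\Psi_\varphi(p)>0$ and $(\log\Psi_\varphi)''(p)>0$.
\item If $\kappa\ge1/2$, then $C_\kappa''\ge0$ on $(-1,0)$. If $0<\kappa<1/2$, then $C_\kappa''<0$ near $-1$.
\end{enumerate}
In particular, the conjecture holds for $\mathcal F_\kappa$ if and only if $\kappa\ge1/2$.
\end{thm}

\begin{proof}
We may assume that $\varphi(0)=1$. Put $m=(\log N)'(p)$ and $v=(\log N)''(p)$. These are the mean and the variance of $\log Y$ under the weight $Y^p/N(p)$, so $v>0$, and $m<0$ if $\kappa>0$. Differentiating $N_\varphi=N\Psi_\varphi$, we find that at the point $p$,
$$
N\Psi_\varphi'=N_\varphi'-mN_\varphi,\qquad N\Psi_\varphi''=N_\varphi''-2mN_\varphi'+(m^2-v)N_\varphi.
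$$
Both expressions vanish for $\varphi=\varphi_\kappa$. Write $L(t)=\log t-m$ and $Q=pL^2+2L-pv$. Differentiation under the integral sign gives
\begin{align}
N(p)\Psi_\varphi'(p)&=\int_0^\infty t^{p-1}(1+pL(t))(\varphi(t)-\varphi_\kappa(t))\,dt,\label{eq:d1}\\
N(p)\Psi_\varphi''(p)&=\int_0^\infty t^{p-1}Q(t)(\varphi(t)-\varphi_\kappa(t))\,dt.\label{eq:d2}
\end{align}
As a quadratic in $L$, $Q$ has negative leading coefficient and is positive at $L=0$. So it has two zeros $t_1<e^m<t_2$, is positive between them, and is negative outside. Moreover,
\begin{equation}\label{eq:Q1}
Q(1)=p(m^2-v)-2m=N(p)C_\kappa''(p).
\end{equation}
For $\kappa>0$ it follows that $t_1<1$, and that $C_\kappa''(p)\ge0$ if and only if $t_2\ge1$.

\textbf{First statement}. Replacing $\varphi(t)$ by $\varphi(ct)$ multiplies $\Psi_\varphi$ by $c^{-p}$ and leaves $(\log\Psi_\varphi)''$ unchanged. The function $\varphi$ has bounded support and tends to $1$ at $0$. We may therefore rescale so that
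$$
\sup\{t:\varphi(t)\ge\varphi_\kappa(t_1)\}=t_1.
$$
Now $\varphi^\kappa$ is concave on its support and $\varphi(0)=1$, so $(1-\varphi(t)^\kappa)/t$ is non-decreasing there. By the choice of scale, this ratio is at most $1$ for $t<t_1$ and at least $1$ for $t>t_1$. Hence $\varphi\ge\varphi_\kappa$ on $(0,t_1)$ and $\varphi\le\varphi_\kappa$ on $(t_1,\infty)$. In particular, both functions vanish beyond $1$.

Since $t_2\ge1$, the integrand in \eqref{eq:d2} is non-positive. Thus $\Psi_\varphi''(p)\le0$, and $(\log\Psi_\varphi)''(p)\le0$ follows.

\textbf{Second statement}. Let $a_*$ be the right endpoint of the support of $\varphi_\kappa$, so $a_*=1$ if $\kappa>0$ and $a_*=\infty$ otherwise. In the cases considered, $t_2<a_*$. Fix $a_0\in(t_2,a_*)$. There is $M$ such that $|1+pL|\le-MQ$ on $[a_0,\infty)$.

For $a_0<a<a_*$, the function $\varphi=\varphi_\kappa\one_{[0,a]}$ belongs to $\mathcal F_\kappa$, and $\Psi_\varphi(p)\ge1$ because $\varphi\le\varphi_\kappa$ and $p<0$. By \eqref{eq:d1} and \eqref{eq:d2},
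$$
\Psi_\varphi''(p)>0,\qquad|\Psi_\varphi'(p)|\le M\Psi_\varphi''(p),
$$
and $\Psi_\varphi''(p)\to0$ as $a\uparrow a_*$. For $a$ close to $a_*$ we conclude that, at $p$,
$$
\Psi_\varphi\Psi_\varphi''-(\Psi_\varphi')^2\ge\Psi_\varphi''\,(1-M^2\Psi_\varphi'')>0.
$$

\textbf{Third statement}. Put $d=1/\kappa$, $\varepsilon=p+1$ and $A=-m$. Then $N(p)=d\,B(\varepsilon,d)$, and the integral formula for the digamma function gives
$$
A=\int_0^\infty e^{-\varepsilon x}k(x)\,dx,\qquad v=\int_0^\infty xe^{-\varepsilon x}k(x)\,dx,
$$
where $k(x)=(1-e^{-dx})/(1-e^{-x})$. By \eqref{eq:Q1}, $C_\kappa''(p)$ has the sign of $2A+p(A^2-v)$.

If $d\le1$, then $k$ is non-decreasing and $k\le1$. Chebyshev's integral inequality gives $v\ge A/\varepsilon\ge A^2$, so the sign is positive.

If $1\le d\le2$, then $1\le k\le1+e^{-x}$. Hence $0\le A-1/\varepsilon\le1$ and $v\ge1/\varepsilon^2$. This gives $A^2-v\le(A-1/\varepsilon)(A+1/\varepsilon)\le2A$, and the sign is again positive because $-1<p<0$.

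If $d>2$, then $e^{-x}<k-1=O(e^{-x})$, so $A_1=\int_0^\infty(k-1)\,dx>1$. As $\varepsilon\to0$ we have $A=1/\varepsilon+A_1+O(\varepsilon)$ and $v=1/\varepsilon^2+O(1)$. Therefore
$$
2A+p(A^2-v)=\frac{2(1-A_1)}\varepsilon+O(1)<0
$$
for small $\varepsilon$.
\end{proof}

We now return to $\R^n$. For $s>0$ and an $s$-concave function $f$ with finite positive integral, let
$$
\Phi_f(p)=\prod_{i=1}^n(p+is)\int_{\{f>0\}}f(x)^p\,dx,\qquad p>-s.
$$
This function is log-concave for $p>0$ by \cite{Bor73a}; see also \cite[Theorem 3.1]{FLM20}. The extension to $p>-s$ was the intended application of the conjecture, and it was announced for $n=1$ in \cite[Remark 6.3]{FLM20}.

Put $q_1=q_2=-1$. For $n\ge3$, let $q_n$ be the largest zero of $P_n''$, where
$$
P_n(q)=q(q+1)\cdots(q+n).
$$

\begin{thm}\label{thm:range}
Let $s>0$. For every $s$-concave $f$ on $\R^n$ with finite positive integral, $\Phi_f$ is log-concave on $(sq_n,\infty)$. If $n\ge3$, then $-1<q_n<0$, and for every $p\in(-s,sq_n)$ there is such an $f$ with $(\log\Phi_f)''(p)>0$.
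\end{thm}

\begin{proof}
By the Brunn--Minkowski inequality, $\varphi(t)=\vol\{f^s>t\}$ is $1/n$-concave. It is also non-increasing, right-continuous and of bounded support, so $\varphi\in\mathcal F_{1/n}$. For $-1<q<0$, Fubini's theorem gives $N_\varphi(q)=\int_{\{f>0\}}f^{sq}$. Since $C_{1/n}=P_n/n!$, we obtain
$$
\Phi_f(sq)=s^nn!\,\Psi_\varphi(q).
$$

By Rolle's theorem, the zeros of $P_n''$ are simple and at most one of them lies in $[-1,\infty)$. Also $P_n''>0$ on $[0,\infty)$. Together with the third statement of Theorem \ref{thm:conj}, this shows that $P_n''\ge0$ on $(q_n,0)$, and that for $n\ge3$ we have $-1<q_n<0$ and $P_n''<0$ on $(-1,q_n)$.

The first statement of Theorem \ref{thm:conj} now gives $(\log\Phi_f)''\le0$ on $(sq_n,0)$. The same holds on $(0,\infty)$, and $\Phi_f$ is smooth on $(-s,\infty)$, so it is log-concave on $(sq_n,\infty)$.

For the last assertion take $f(x)=\min\{a,(1-|x|)_+\}^{1/s}$. Then $\varphi$ is proportional to $\varphi_{1/n}\one_{[0,a)}$, and the second statement of Theorem \ref{thm:conj} applies.
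\end{proof}

\begin{remark}
We have $q_3=(\sqrt{15}-9)/6\approx-0.85$. In general, $q_n$ solves $2A+q(A^2-v)=0$ with $A=\sum_{i=1}^n(q+i)^{-1}$ and $v=\sum_{i=1}^n(q+i)^{-2}$. On $[-1/2,0]$ we have $A=\log n+O(1)$ and $v=O(1)$, so $q_n\sim-2/\log n$ as $n\to\infty$. Thus for $n\ge3$ the bound \eqref{eq:laplace} holds on a strictly larger range than the log-concavity from which it was originally derived.
\end{remark}

\section{Consequences}\label{sec:conseq}

First, Theorem \ref{thm:main} gives the optimal rate at which level sets gain mass, and the optimal mass of a shell between two of them. Let $\mu$ be the law of $X$, and let $A_w=\{f\ge e^{-w}\|f\|_\infty\}$. We use the conventions $G^{-1}(0)=0$ and $G^{-1}(1)=\infty$.

\begin{cor}\label{cor:shell}
For all $w\ge0$ and $L>0$,
$$
\mu(A_{w+L})\ge G\big(G^{-1}(\mu(A_w))+L\big)
$$
and
$$
\sup_{c\in\R}\mP\big(c\le\h(X)\le c+L\big)\ge\sup_{z\ge0}\big(G(z+L)-G(z)\big).
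$$
Equality holds in both for $f=f_{0,\infty}$.
\end{cor}

\begin{proof}
Let $T$ be as in Theorem \ref{thm:main}, and let $z=G^{-1}(\mu(A_w))$. Then $T\le w$ on $[0,z]$, so $T\le w+L$ on $[0,z+L]$. This gives the first inequality. For the second, note that $T$ maps $[z,z+L]$ into $[T(z),T(z)+L]$ for every $z$.
\end{proof}

In particular, $\mP(f(X)\ge e^{-L}\|f\|_\infty)\ge G(L)$. This is a sharp form of the estimate on the effective support in \cite[Corollary 7.4]{FLM20}, and it includes the case $s>0$, which was obtained there only conditionally on the conjecture.

Second, we recover the log-concavity theorem \cite[Theorem 3.1]{FLM20} for $s>-1/n$, with a proof that does not use one-dimensional reverse H\"older inequalities.

\begin{cor}
The function $p\mapsto\prod_{i=1}^n(p+is)\int_{\R^n}f(x)^p\,dx$ is log-concave for $p>\max\{0,-ns\}$.
\end{cor}

\begin{proof}
For such $p$ the integral is finite, because $r\le C(1+\rho_+)$. Let $X_p$ have density proportional to $f^p$. This density is $(s/p)$-concave, and $s/p>-1/n$. By Corollary \ref{cor:cx},
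$$
\frac{d^2}{dp^2}\log\int_{\R^n}f(x)^p\,dx=\frac{\Var(\h(X_p))}{p^2}\le\sum_{i=1}^n(p+is)^{-2},
$$
which is the assertion.
\end{proof}

\end{document}
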